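\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2019}

\title{Nested Zero Tests in Bidirected Vector Addition Systems}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Nested Zero Tests in Bidirected VASS}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Concurrency}
\keywords{Vector addition systems, zero tests, commutative semigroups, degree bounds}
\nolinenumbers
\hideLIPIcs

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setK}{\mathbb{K}}
\newcommand{\eqdef}{\stackrel{\textrm{\tiny def}}{=}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}{\leftrightarrow}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\begin{document}
\maketitle

\begin{abstract}
A vector addition system with nested zero tests may test a counter for zero, provided that it also tests all the preceding counters. Reachability for this model is Ackermann-complete. For bidirected systems, in which every transition can be undone, reachability is known to be exponential-space complete when there is no test. We prove that it remains exponential-space complete with any number of nested tests, and we determine the optimal size of witnesses. With $d$ counters, $N$ states, and rules and endpoints of norm at most $D$, two connected configurations are joined by a run whose counters sum to at most $(18ND)^{2^{d-1}}$. For $N\geq 3\cdot 2^d$, some systems require $(ND/2^{d+2})^{2^{d-1}}$. The same argument gives a degree bound, with optimal exponent, for linear systems over a polynomial ring whose unknowns are confined to a chain of coordinate subrings.
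\end{abstract}

\section{Introduction}
Vector addition systems with states (VASS), or equivalently Petri nets, are counter machines without zero tests. Their reachability problem is Ackermann-complete (see \cite{LS19} for the upper bound and \cite{CO21,Ler21} for the lower bound). Two independent zero tests make it undecidable~\cite{Minsky67}. Between these two models lie the VASS with \emph{nested zero tests}, where every test asks whether the first $k$ counters are all zero, for some $k$. Reinhardt~\cite{Reinhardt08} proved that their reachability problem is decidable, and Guttenberg, Czerwi\'nski and Lasota~\cite{GCL25} recently gave an Ackermannian upper bound. These systems capture VASS controlled by finite-index grammars~\cite{AG11}, and they are used in the study of branching VASS~\cite{BLS26}.

\medskip

A system is \emph{bidirected} if each transition can also be taken backwards. Reachability in bidirected VASS is the word problem for commutative semigroups. Mayr and Meyer~\cite{MM82} proved it exponential-space complete, using Hermann's degree bound for polynomial ideals~\cite{Hermann26}. Leroux extended the upper bound to mutual reachability in arbitrary VASS~\cite{Ler13}, and showed that the length of a shortest run between mutually reachable configurations is at most linear in their distance~\cite{Ler19}.

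\medskip

Bidirectedness has since been studied for other kinds of storage. For valence systems it often lowers the complexity of reachability~\cite{GMZ22}. It does not always make the problem elementary: with counters and a stack, reachability is decidable but Tower-hard~\cite{GMPSZ22}. Orlikowski and Zetzsche~\cite{OZ26} showed that a single zero test can matter a great deal in this setting. Regular separability is exponential-space complete for their alphabetically bidirected VASS, and undecidable for the corresponding one-counter automata.

\medskip

This raises the question of the complexity of reachability for bidirected VASS with nested zero tests. We have not seen it stated explicitly. To our knowledge, the published bounds leave it anywhere between exponential space and Ackermann, already for one tested counter.

\medskip

\textbf{Contribution}.
We prove that the problem is exponential-space complete. In every dimension $d$, we determine the counter values that a run may need, up to a factor depending only on $d$: they are of order $(ND)^{2^{d-1}}$ for $N$ states and norm $D$. For a fixed system, shortest runs have length linear in the size of their endpoints. The complexity result extends to nested resets and transfers, and to guards given by a chain of finitely generated monoids. Finally, we obtain a Hermann-type bound with optimal exponent for linear systems with nested constraints on the unknowns.

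A natural approach is to eliminate the tested counters one by one with Gr\"obner bases, in the spirit of the saturation procedure of~\cite{GMPSZ22}. Bounding each elimination separately multiplies the exponents and leads to an exponent $2^{O(d^2)}$. This is enough for exponential space but far from optimal. We handle all the tests in a single count. The counting technique is due to Dub\'e~\cite{Dube90}, who used it to bound Gr\"obner bases of ideals. With zero tests the rules span a vector space that is no longer a module, and the main point is that the count survives when the tests are nested.

\medskip

\textbf{Outline}.
\Cref{part:counting} proves a counting theorem on downward-closed sets. \Cref{part:overview} defines the model and states our results. They rest on two lemmas, whose proofs occupy \cref{part:upper} and \cref{part:lower}; the bound for linear systems is also proved in \cref{part:upper}. \Cref{part:conclusion} lists two open questions.

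\part{Downward-Closed Sets}\label{part:counting}
This part is purely combinatorial. Both of its arguments are adapted from Dub\'e~\cite{Dube90}. We give the proofs because we need a version for arbitrary families of sets, with the exact exponent.

\medskip

Let $U$ be a finite set. Vectors of $\setN^U$ are written in bold and compared componentwise. The \emph{norm} $\norm{\vec w}$ is the sum of the components of $\vec w$, and $\vec e_i$ is the $i$th unit vector. For $V\subseteq U$, we identify $\setN^V$ with the set of vectors that vanish outside $V$. Throughout the paper we fix $d\geq 1$, and for integers $N,D\geq 1$ we put
$$B(N,D)\eqdef \tfrac12(6ND)^{2^{d-1}}.$$

\section{Cone Decompositions}
A \emph{corner} of a downward-closed set $O\subseteq\setN^U$ is a minimal element of $\setN^U\setminus O$. There are finitely many corners by Dickson's lemma. A \emph{cone} is a set $\vec a+\setN^V$ with $V\subseteq U$. Its \emph{apex} is $\vec a$ and its \emph{dimension} is $|V|$.

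\begin{lemma}[\cite{Dube90}]\label{lem:split}
Every non-empty downward-closed set $O\subseteq\setN^U$ has a finite partition into cones with the following properties.
\begin{itemize}
\item[$(i)$] For each cone with apex $\vec a\neq\vec 0$, some cone of at least the same dimension has an apex of norm $\norm{\vec a}-1$.
\item[$(ii)$] The norm of a corner of $O$ exceeds the largest norm of an apex by at most one.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\delta(O)$ be the largest size of a set $V$ with $\setN^V\subseteq O$. Since $O$ is downward-closed, every cone included in $O$ has dimension at most $\delta(O)$. We also require that the cone containing $\vec 0$ has dimension $\delta(O)$. The proof is by induction on $|U|$, and then on the sum $\sigma(O)$ of the norms of the corners. If $O=\setN^U$, we take a single cone.

Otherwise, choose $V$ of size $\delta(O)$ with $\setN^V\subseteq O$, and choose $i\in U\setminus V$. Then $O$ is the disjoint union of $O'$ and $\vec e_i+O''$, where
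$$O'\eqdef O\cap\setN^{U\setminus\{i\}},\qquad O''\eqdef\{\vec w\in\setN^U\mid \vec w+\vec e_i\in O\}.$$
By maximality of $V$, some corner of $O$ lies in $\setN^{V\cup\{i\}}$, and its $i$th component is positive. Every corner of $O''$ has the form $\max(\vec w-\vec e_i,\vec 0)$ for a corner $\vec w$ of $O$. Hence $\sigma(O'')<\sigma(O)$. We partition $O'$ by induction, and also $O''$ if it is non-empty. Translating the cones of $O''$ by $\vec e_i$ yields a partition of $O$.

Since $\setN^V\subseteq O'$, the cone containing $\vec 0$ has dimension $\delta(O')=\delta(O)$. This gives $(i)$ for the cone with apex $\vec e_i$, if there is one. For the other cones, $(i)$ holds by induction.

Let $\vec w$ be a corner of $O$. If $\vec w(i)=0$, it is a corner of $O'$. Otherwise $\vec w-\vec e_i$ is a corner of $O''$, and $\vec w=\vec e_i$ when $O''$ is empty. In each case $(ii)$ follows.
\end{proof}

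\section{Counting Cones}
Suppose that some downward-closed sets, shifted by small amounts, together have the same growth as $N$ copies of $\setN^{d+1}$. The next theorem says that all their corners are then small. The number of sets plays no role.

\begin{theorem}\label{thm:count}
Let $N,D\geq 1$. For $1\leq j\leq r$, let $O_j\subseteq\setN^{U_j}$ be downward-closed with $|U_j|\leq d+1$, and let $s_j\in\{0,\ldots,D\}$. Assume that for every $t\in\setN$:
\begin{equation}\label{eq:growth}
\sum_{j=1}^r\bigl|\{\vec w\in O_j\mid s_j+\norm{\vec w}=t\}\bigr|=N\binom{t+d}{d}.
\end{equation}
Then $s_j+\norm{\vec w}\leq B(N,D)$ for every $j$ and every corner $\vec w$ of $O_j$.
\end{theorem}
\begin{proof}
The only corner of an empty set is $\vec 0$, and $D\leq B(N,D)$. So we may discard the empty sets and partition the others by \cref{lem:split}. For a cone $C$ of $O_j$ with apex $\vec a$, put $\deg C\eqdef s_j+\norm{\vec a}$ and $\operatorname{codim}C\eqdef d+1-\dim C$. Let $n_c$ be the total number of cones of codimension $c$, and let
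$$b_c\eqdef D+n_0+\cdots+n_c.$$
Iterating property $(i)$ from a cone $C$ of codimension $c$ gives $\norm{\vec a}+1$ distinct cones of codimension at most $c$. Hence
\begin{equation}\label{eq:deg}
\deg C<b_{\operatorname{codim}C}.
\end{equation}
Two cones of dimension $d+1$ in the same set $O_j$ would intersect. So by $(i)$, a cone of codimension $0$ has apex $\vec 0$ and degree at most $D$.

\medskip

In terms of generating series, \eqref{eq:growth} reads $\sum_C z^{\deg C}(1-z)^{-\dim C}=N(1-z)^{-d-1}$. Multiplying by $(1-z)^{d+1}$ and setting $z=1-\varepsilon$ gives the polynomial identity
$$\sum_C(1-\varepsilon)^{\deg C}\,\varepsilon^{\operatorname{codim}C}=N.$$
Its constant term gives $n_0=N$. For $c\geq1$, the coefficient of $\varepsilon^c$ gives
$$n_c=\sum_{i=1}^c(-1)^{i+1}\sum_{\operatorname{codim}C=c-i}\binom{\deg C}{i}\ \leq\ \sum_{i=1}^c\ \sum_{\operatorname{codim}C=c-i}(\deg C)^i.$$
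Let $\Lambda\eqdef 6ND$. We prove by induction that $b_c\leq\frac12\Lambda^{2^{c-1}}$ for $1\leq c\leq d$. First, $b_1\leq D+N+ND\leq\frac12\Lambda$. Now let $c\geq2$. By \eqref{eq:deg}, the inner sum above is at most $b_{c-1}^2-b_{c-1}$ for $i=1$, and at most $b_{c-i}^{i+1}$ for $1<i<c$. For $i=c$ it is at most $ND^c$. Since $i+1\leq 2^i$ and $c\leq 2^{c-1}$, we get
$$b_c=b_{c-1}+n_c\leq\sum_{i=1}^{c-1}b_{c-i}^{i+1}+ND^c\leq\Bigl(\sum_{i=1}^{c-1}2^{-i-1}+2^{-c}\Bigr)\Lambda^{2^{c-1}}=\tfrac12\Lambda^{2^{c-1}}.$$
In particular, every cone of positive dimension has degree less than $b_d\leq B(N,D)$.

\medskip

It remains to deal with the cones of dimension zero. For $t\geq b_d$, the cones of positive dimension contribute
$$P(t)\eqdef\sum_{\dim C>0}\binom{t-\deg C+\dim C-1}{\dim C-1}$$
to the left-hand side of \eqref{eq:growth}, and this expression is a polynomial in $t$. There are finitely many cones, so $P(t)=N\binom{t+d}{d}$ for all large $t$. Being an identity of polynomials, this holds for every $t\geq b_d$. Hence no cone of dimension zero has degree $b_d$ or more. All cones therefore have degree less than $b_d$, and property $(ii)$ concludes the proof.
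\end{proof}

\part{Paper Overview}\label{part:overview}

\section{Nets with Nested Zero Tests}
For $0\leq k\leq d$, the $k$th \emph{face} of $\setN^d$ is
$$\vec F_k\eqdef\{\vec z\in\setN^d\mid \vec z(1)=\cdots=\vec z(k)=0\}.$$
A \emph{bidirected VASS with nested zero tests}, or \emph{net} for short, consists of a non-empty finite set $Q$ of states and a finite set of rules. A \emph{configuration} $q(\vec a)$ is a pair in $Q\times\setN^d$, and its norm is $\norm{\vec a}$. A \emph{rule} has a \emph{level} $k\in\{0,\ldots,d\}$ and is written $p(\vec u)\step_k q(\vec v)$, where $p,q\in Q$ and $\vec u,\vec v\in\vec F_k$. For every $\vec z\in\vec F_k$, it provides a \emph{step} between $p(\vec u+\vec z)$ and $q(\vec v+\vec z)$, which can be taken in either direction. Rules of level $0$ are ordinary counter updates. The rule $p(\vec 0)\step_k q(\vec 0)$ tests the first $k$ counters for zero. The \emph{norm} of a net is the largest norm of a vector occurring in its rules.

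\medskip

A \emph{run} is a finite sequence of consecutive steps. Its \emph{length} is the number of steps, and its \emph{height} is the largest norm of its configurations. Two configurations are \emph{connected} if a run joins them. This is an equivalence relation, and the \emph{reachability problem} asks whether two given configurations of a given net are connected. Unless stated otherwise, $d$ is part of the input and numbers are written in binary.

\medskip

Zero tests destroy monotony, but a weak form remains. If a run uses only rules of level at most $k$, then adding a vector of $\vec F_k$ to all its configurations gives a run.

\section{Small Witnesses of Reachability}
Fix any total order on $Q$. We say that $p(\vec a)$ is \emph{smaller} than $q(\vec b)$ if $\vec a(i)<\vec b(i)$ at the first index $i$ where the two vectors differ, or if $\vec a=\vec b$ and $p<q$. This is a well-order, and it is preserved by translations. Hence every equivalence class has a least element. Our upper bounds come from the fact that this element can be approached by translates of small runs.

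\begin{lemma}\label{lem:descent}
Consider a net with $N$ states and norm at most $D$, where $D\geq1$. Assume that $q(\vec a)$ is not the least element of its class. Then there are $k\in\{0,\ldots,d\}$, a vector $\vec z\in\vec F_k$ with $\vec z\leq\vec a$, and a run from $q(\vec a-\vec z)$ to a smaller configuration that has height at most $B(N,D)$ and uses only rules of level at most $k$.
\end{lemma}
\begin{proof}
See \cref{part:upper}.
\end{proof}

Adding $\vec z$ to this run gives a run from $q(\vec a)$ to a smaller configuration. We call the translated run a \emph{descent}.

\begin{theorem}\label{thm:height}
Consider a net with $N$ states and two connected configurations. Let $D\geq1$ bound the norm of the net and the norms of both configurations. Then the two configurations are joined by a run of height at most $(18ND)^{2^{d-1}}$.
\end{theorem}
\begin{proof}
Let $p(\vec x)$ and $q(\vec y)$ be the two configurations. Add two fresh states $s,t$ and the rules $s(\vec 0)\step_0p(\vec x)$ and $t(\vec 0)\step_0q(\vec y)$. The new net has at most $3N$ states and norm at most $D$, and it connects $s(\vec 0)$ with $t(\vec 0)$.

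A descent from a configuration with vector $\vec 0$ has $\vec z=\vec 0$. So it has height at most $B(3N,D)$, and it ends at a configuration with vector $\vec 0$. Repeated descents lead from $s(\vec 0)$ and from $t(\vec 0)$ to the least element of their common class. This gives a run between them of height at most $B(3N,D)$.

In this run, replace each $s(\vec z)$ by $p(\vec x+\vec z)$ and each $t(\vec z)$ by $q(\vec y+\vec z)$. The steps of the two new rules become trivial, and we delete them. The result is a run of the original net from $p(\vec x)$ to $q(\vec y)$. Its height is at most $B(3N,D)+D\leq 2B(3N,D)$.
\end{proof}

\begin{corollary}\label{cor:expspace}
Reachability for bidirected VASS with nested zero tests is exponential-space complete. For fixed $d$ it is in polynomial space, and it is in logarithmic space if moreover numbers are written in unary.
\end{corollary}
\begin{proof}
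A configuration whose norm is within the bound of \cref{thm:height} fits in $O(d\,2^d\log(2ND))$ bits. Guessing a run step by step and applying Savitch's theorem gives the first two upper bounds. For fixed $d$ and unary numbers, these configurations form an undirected graph of polynomial size that is computable in logarithmic space. Connectivity in such a graph is decidable in logarithmic space~\cite{Reingold08}. Exponential-space hardness holds already for one state and rules of level $0$~\cite{MM82}.
\end{proof}

For endpoints that are large compared with the net, the dependence on them is only linear.

\begin{theorem}\label{thm:length}
Consider a net with $N$ states and norm at most $D$, where $D\geq 1$. Two connected configurations of norm at most $L$ are joined by a run of length at most
$$(L+1)\,(6ND)^{(2d+1)2^{d-1}}.$$
\end{theorem}
\begin{proof}
Put $B\eqdef B(N,D)$ and $M\eqdef 2B$. Define the weight of $q(\vec a)$ as $\sum_{i=1}^d\vec a(i)M^{d-i}$. Among vectors of norm at most $B$, a lexicographically smaller vector has a strictly smaller weight. A descent is a translate of a run of height at most $B$. So it either decreases the weight, or keeps the vector and decreases the state.

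Each endpoint has weight at most $M^{d-1}L$. It therefore reaches the least element of the class after at most $NM^{d-1}(L+1)$ descents. Once repeated configurations are removed, a descent has length at most $N(B+1)^d\leq NM^d$. The total length is at most $2N^2M^{2d-1}(L+1)\leq M^{2d+1}(L+1)$.
\end{proof}

The exponent in \cref{thm:height} cannot be improved.

\begin{lemma}\label{lem:lower}
For all $d,n,D\geq1$, there is a net of dimension $d$ and norm $D$, with at most $2^d(n+2)$ states and at most $2^d(n+3)$ rules, that has the following property. Two configurations $s(\vec 0)$ and $t(\vec 0)$ are connected, and every run between them has height at least $(nD)^{2^{d-1}}$.
\end{lemma}
\begin{proof}
See \cref{part:lower}.
\end{proof}

Let $H_d(N,D)$ be the least $H$ with the following property: in every net of dimension $d$ with at most $N$ states and norm at most $D$, any two connected configurations of norm at most $D$ are joined by a run of height at most $H$.

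\begin{corollary}\label{cor:sharp}
For all $d,D\geq1$ and $N\geq3\cdot2^d$, we have
$$\bigl(ND/2^{d+2}\bigr)^{2^{d-1}}\ \leq\ H_d(N,D)\ \leq\ (18ND)^{2^{d-1}}.$$
\end{corollary}
\begin{proof}
The upper bound is \cref{thm:height}. For the lower bound, apply \cref{lem:lower} with $n\eqdef\lfloor N/2^d\rfloor-2$, which is at least $N/2^{d+2}$.
\end{proof}

\section{Other Guards and Updates}
We first show that \cref{cor:expspace} covers two further kinds of rules.

\medskip

A \emph{nested transfer} is given by states $p,q$, a level $k$, and vectors $\vec a_1,\ldots,\vec a_k\in\vec F_k$. It provides a step, in both directions, between each $p(\vec z)$ and $q\bigl(\vec z+\sum_{i\leq k}\vec z(i)(\vec a_i-\vec e_i)\bigr)$. When all the $\vec a_i$ are zero, it resets the first $k$ counters.

\begin{proposition}
Reachability for nets extended with nested transfers is exponential-space complete.
\end{proposition}
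\begin{proof}
Replace each transfer by the test $p(\vec 0)\step_kq(\vec 0)$ and the rules $p(\vec e_i)\step_0p(\vec a_i)$ for $i\leq k$. These rules simulate every step of the transfer. Conversely, each step of the test is a step of the transfer. Moreover $p(\vec e_i+\vec z)$ and $p(\vec a_i+\vec z)$ have the same image under the transfer, so they were already connected. Hence connectivity is unchanged.
\end{proof}

Next, let $\vec P_1\supseteq\cdots\supseteq\vec P_r$ be submonoids of $\setN^d$, each given by a finite list of generators, and let $\vec P_0\eqdef\setN^d$. A \emph{guarded rule} $(p,\vec u,i,q,\vec v)$, with $\vec u,\vec v\in\setN^d$ and $0\leq i\leq r$, provides a step between $p(\vec u+\vec z)$ and $q(\vec v+\vec z)$ for each $\vec z\in\vec P_i$. Such guards can express, for instance, equalities or inequalities between counters.

\begin{proposition}
Reachability for bidirected systems of guarded rules is exponential-space complete, when the chain of monoids is part of the input.
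\end{proposition}
\begin{proof}
Hardness is the case $r=0$. For the upper bound, we build a net whose counters are arranged in blocks $0,\ldots,r$. Block $0$ consists of the $d$ original counters. For $i\geq1$, block $i$ has one counter for each generator of $\vec P_i$. The \emph{value} $\nu(\vec w)\in\setN^d$ of a vector of the new net is the sum of the generators, counted with the multiplicities given by $\vec w$, where the generators of block $0$ are the unit vectors.

At each original state, rules of level $0$ exchange one unit of a counter outside block $0$ for its value in block $0$. They connect any two configurations with that state and the same value. For each guarded rule $(p,\vec u,i,q,\vec v)$, we add fresh states $p',q'$, the rules $p(\vec u)\step_0p'(\vec 0)$ and $q'(\vec 0)\step_0q(\vec v)$, and a test of the blocks $0,\ldots,i-1$ between $p'$ and $q'$. A guarded step is simulated by first moving $\vec z$ into block $i$.

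Conversely, map $p'(\vec w)$ to $p(\vec u+\nu(\vec w))$, map $q'(\vec w)$ to $q(\vec v+\nu(\vec w))$, and map $s(\vec w)$ to $s(\nu(\vec w))$ for each original state $s$. If $\vec w$ vanishes on the blocks before $i$, then $\nu(\vec w)\in\vec P_i$ because the monoids form a chain. So every step of the net is mapped to a guarded step or to an equality. The net has polynomial size, and \cref{cor:expspace} applies.
\end{proof}

The next two observations show that both nesting and bidirectedness are needed.

\begin{remark}
Let $Z_1,Z_2$ be two sets of counters, neither included in the other. Bidirected reachability is undecidable if rules may test either set for zero. Indeed, pick one counter in $Z_1\setminus Z_2$ and one in $Z_2\setminus Z_1$, and keep all the others at zero. We can then write the instructions of any deterministic two-counter machine as rules. Assume that the machine can halt only in the configuration $t(\vec 0)$. By determinism, the set of configurations from which it halts is closed under steps in both directions, so it is the class of $t(\vec 0)$. This is Post's argument for Thue systems~\cite{Post47}, and halting is undecidable~\cite{Minsky67}.
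\end{remark}

\begin{remark}
In contrast with the test-free case~\cite{Ler13}, bidirectedness cannot be weakened to mutual reachability. Take an ordinary directed VASS with source $s(\vec 0)$ and target $t(\vec 0)$. Add a first counter that holds the sum of the others, and a directed transition from $t$ to $s$ that tests it for zero. The two configurations are then mutually reachable if and only if the target was reachable in the original VASS. So mutual reachability with a single test is Ackermann-hard~\cite{CO21,Ler21}.
\end{remark}

\section{Nested Linear Systems}
Our argument does not use the fact that a rule relates only two configurations. It therefore extends to linear equations over polynomial rings. Without constraints on the unknowns, a bound of the following kind goes back to Hermann~\cite{Hermann26}.

\begin{theorem}\label{thm:linear}
Let $\setK$ be a field and let $D\geq1$. Let $A$ be an $N\times r$ matrix and $b$ a column vector, with entries of degree at most $D$ in $\setK[x_1,\ldots,x_d]$. Let $k_1,\ldots,k_r\in\{0,\ldots,d\}$. If $Ag=b$ has a solution with $g_j\in\setK[x_{k_j+1},\ldots,x_d]$ for all $j$, then it has such a solution of degree at most $B(N+r+1,D)$.
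\end{theorem}
\begin{proof}
See \cref{sec:linear}.
\end{proof}

The exponent $2^{d-1}$ is optimal over every field. To see this, take the net of \cref{lem:lower} and form a system with one row per state and one unknown per rule. A rule $p(\vec u)\step_kq(\vec v)$ gives the column $x^{\vec u}p-x^{\vec v}q$, and its unknown is confined to $\setK[x_{k+1},\ldots,x_d]$. Let $b\eqdef s-t$. A run from $s(\vec 0)$ to $t(\vec 0)$ yields a solution, as a telescoping sum.

Conversely, identify $x^{\vec a}q$ with $q(\vec a)$. A solution of degree $\delta$ writes $s-t$ as a linear combination of differences between the two ends of steps of height at most $\delta+D$. In such a combination, the coefficients sum to zero on each connected component of the graph formed by these steps. So $s(\vec 0)$ and $t(\vec 0)$ lie in the same component. Hence $\delta\geq(nD)^{2^{d-1}}-D$, although the matrix has at most $2^d(n+3)$ rows and columns.

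\part{Proof of \cref{lem:descent}}\label{part:upper}
We encode configurations by monomials, as in~\cite{MM82}, and we use one extra variable to record the height. The goal is to cut the whole space into pieces to which \cref{thm:count} applies.

\section{Nested Families}\label{sec:families}
Let $\setK$ be a field and $Q$ a totally ordered set of size $N$. For $0\leq k\leq d$, put
$$S_k\eqdef\setK[x_{k+1},\ldots,x_d,h],\qquad E_k\eqdef\bigoplus_{q\in Q}S_k\,q.$$
A \emph{term} is an element $x^{\vec a}h^bq$ of $E_0$, and its degree is $\norm{\vec a}+b$. The terms of degree $t$ correspond bijectively to the configurations $q(\vec a)$ of norm at most $t$, and we order them as these configurations. Multiplication by a monomial preserves this order. The \emph{leading term} of a non-zero homogeneous element is its largest term.

The \emph{level} of the term $x^{\vec a}h^bq$ is the largest $k$ such that $\vec a\in\vec F_k$. Among terms of equal degree, a term of higher level is smaller. Put $y_k\eqdef x_{k+1}$ for $k<d$, and $y_d\eqdef1$. The terms of level $k$ are exactly the products $y_kwq$, where $w$ is a monomial of $S_k$ and $q\in Q$. Grouping terms by their first variable is a standard device in the theory of involutive bases~\cite{Seiler10}.

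\medskip

A \emph{nested family} is a sequence $(f_1,k_1),\ldots,(f_r,k_r)$ with $0\leq k_1\leq\cdots\leq k_r\leq d$, where each $f_j$ is a non-zero homogeneous element of $E_{k_j}$. Let $D\geq1$ bound the degrees of the $f_j$. We define the graded vector spaces
$$J_k\eqdef\sum_{j\,:\,k_j\leq k}S_{k_j}f_j,\qquad J\eqdef J_d.$$
The space $J_k$ is a module over $S_k$, but in general not over $S_0$. A term is \emph{reducible} if it is the leading term of a homogeneous element of $J$, and \emph{irreducible} otherwise.

\begin{lemma}\label{lem:level}
A reducible term $\mu$ of level $k$ is the leading term of a homogeneous element of $J_k$. Consequently $w\mu$ is reducible for every monomial $w$ of $S_k$.
\end{lemma}
\begin{proof}
The first claim is trivial for $k=d$, so assume that $k<d$. Let $\mu$ be the leading term of $g\in J$. Write $g=g'+g''$ with $g'\in J_k$ and $g''\in\sum_{k_j>k}S_{k_j}f_j$, both homogeneous of the same degree as $g$. Then $g''\in E_{k+1}$. All the terms of $g''$ thus have level greater than $k$, and so are smaller than $\mu$. Hence $\mu$ is the leading term of $g'$. For the second claim, note that $J_k$ is closed under multiplication by $w$.
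\end{proof}

\begin{lemma}\label{lem:corner}
Every reducible term of level $k$ can be written $w\mu$, where $w$ is a monomial of $S_k$ and $\mu$ is a reducible term of level $k$ and degree at most $B(N,D)$.
\end{lemma}
\begin{proof}
We identify monomials with their exponent vectors. For $0\leq k\leq d$ and $q\in Q$, let $O_{k,q}$ be the set of monomials $w$ of $S_k$ such that $y_kwq$ is irreducible. This set is downward-closed by \cref{lem:level}. We give it the shift $\deg y_k$, which is at most $1$. In each degree, these shifted sets count the irreducible terms, whose number is the codimension of $J$ in $E_0$ in that degree.

\medskip

We now count $J$ itself. Let $J^{(j)}\eqdef\sum_{i\leq j}S_{k_i}f_i$ for $0\leq j\leq r$. Since the levels are non-decreasing, $J^{(j-1)}$ is a graded module over $S_{k_j}$. Hence
$$I_j\eqdef\{g\in S_{k_j}\mid gf_j\in J^{(j-1)}\}$$
is a homogeneous ideal of $S_{k_j}$. Multiplication by $f_j$ induces an isomorphism from $S_{k_j}/I_j$ to $J^{(j)}/J^{(j-1)}$ that raises degrees by $\deg f_j$. Fix any monomial order on $S_{k_j}$, and let $O_j$ be the set of monomials that are not leading monomials of elements of $I_j$. This set is downward-closed, and it is a basis of $S_{k_j}/I_j$. We give it the shift $\deg f_j$, which is at most $D$. In each degree, the shifted sets $O_1,\ldots,O_r$ count the dimension of $J$.

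\medskip

The space $E_0$ has dimension $N\binom{t+d}{d}$ in degree $t$. So the sets $O_{k,q}$ and $O_j$ together satisfy \eqref{eq:growth}. If $y_kw'q$ is reducible, then $w'$ is a multiple $ww''$ of a corner $w''$ of $O_{k,q}$. The term $\mu\eqdef y_kw''q$ is reducible and has level $k$. Its degree is at most $B(N,D)$ by \cref{thm:count}.
\end{proof}

\section{Proof of \cref{lem:descent}}
Let $\setK$ be any field. With a rule $p(\vec u)\step_kq(\vec v)$ we associate the level $k$ and the element
$$x^{\vec u}h^{\delta-\norm{\vec u}}p-x^{\vec v}h^{\delta-\norm{\vec v}}q\ \in E_k,\qquad\text{where }\delta\eqdef\max\{\norm{\vec u},\norm{\vec v}\}.$$
After discarding the zero elements and sorting by level, we obtain a nested family of degree at most $D$.

Let $\Gamma_{k,t}$ be the graph whose vertices are the configurations of norm at most $t$, and whose edges are the steps between them given by rules of level at most $k$. We identify its vertices with the terms of degree $t$. Multiplying the element above by a monomial $x^{\vec z}h^b$ with $\vec z\in\vec F_k$ gives the difference between the two ends of the step with offset $\vec z$. It follows that the part of $J_k$ of degree $t$ is spanned by the differences between the two ends of the edges of $\Gamma_{k,t}$.

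\medskip

Assume that $q(\vec a)$ is joined to a smaller configuration by a run of height $t$. The difference between the two corresponding terms of degree $t$ lies in $J$. So the term $x^{\vec a}h^{t-\norm{\vec a}}q$ is reducible. Let $k$ be its level. By \cref{lem:corner}, it equals $x^{\vec z}h^b\mu$, where $\vec z\in\vec F_k$ and $\mu$ is a reducible term of level $k$ and degree $t'\leq B(N,D)$. The term $\mu$ corresponds to the configuration $q(\vec a-\vec z)$.

By \cref{lem:level}, $\mu$ is the leading term of some homogeneous $g\in J_k$. The coefficients of $g$ sum to zero on each connected component of $\Gamma_{k,t'}$. The coefficient of $\mu$ is non-zero, so the component of $\mu$ contains another term of $g$, which is smaller than $\mu$. A path to this term in $\Gamma_{k,t'}$ is the required run. This proves \cref{lem:descent}.

\section{Proof of \cref{thm:linear}}\label{sec:linear}
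Let $Q$ consist of the $N$ row indices and of fresh symbols $e_0,\ldots,e_r$, and put $B\eqdef B(N+r+1,D)$. We view $b$ and the columns $A_j$ of $A$ as combinations of row indices with polynomial coefficients. Consider the nested family made of
\begin{itemize}
\item the homogenizations, with the variable $h$, of $e_0-b$ and of each $e_j-A_j$, at level $0$, and
\item each $e_j$ with $1\leq j\leq r$, at level $k_j$.
\end{itemize}
If $Ag=b$, then $e_0=(e_0-b)-\sum_jg_j(e_j-A_j)+\sum_jg_je_j$. So a solution that meets the constraints gives $h^te_0\in J$ for all large $t$.

\medskip

Let $V_t\eqdef\{c\in\setK^Q\mid h^tc\in J\}$. These spaces increase with $t$, since $J$ is closed under multiplication by $h$. The terms $h^tq$ are the smallest terms of degree $t$, so $\dim V_t$ is the number of reducible terms among them. By \cref{lem:corner,lem:level}, if $h^tq$ is reducible then so is $h^Bq$. Hence $V_t=V_B$ for all $t\geq B$, and $h^Be_0\in J$.

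\medskip

Write $h^Be_0$ as a combination of the family with homogeneous coefficients, and set $h=1$. We obtain
$$e_0=a_0(e_0-b)+\sum_ja_j(e_j-A_j)+\sum_jg_je_j,$$
where each $g_j\in\setK[x_{k_j+1},\ldots,x_d]$ has degree at most $B$. Comparing the coefficients of $e_0,\ldots,e_r$ gives $a_0=1$ and $a_j=-g_j$. The remaining coefficients give $Ag=b$. This proves \cref{thm:linear}.

\part{Proof of \cref{lem:lower}}\label{part:lower}
We use repeated squaring, as in the constructions of Lipton~\cite{Lipton76} and of Mayr and Meyer~\cite{MM82}. Without tests, Yap's refinement~\cite{Yap91} spends two counters on each squaring. With nested tests, one counter is enough. Fix $n,D\geq1$ and put $\lambda_k\eqdef(nD)^{2^k}$.

\section{Multipliers}
For $0\leq k<j\leq d$ we define a net $G(k,j)$. It has two distinguished states $\inp$ and $\out$, called its \emph{ports}. The other states are \emph{internal}. The net $G(0,j)$ is a path of $n$ rules of level $0$ from $\inp$ to $\out$, each adding $D\vec e_j$. For $k\geq1$, the net $G(k,j)$ has five \emph{main} states $\inp,p,q,r,\out$, and consists of
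\begin{itemize}
\item the test $\inp(\vec 0)\step_kp(\vec 0)$,
\item a copy of $G(k-1,k)$ with input port $p$ and output port $q$,
\item the rule $q(\vec e_k)\step_0r(\vec 0)$,
\item a copy of $G(k-1,j)$ with input port $r$ and output port $q$, and
\item the test $q(\vec 0)\step_k\out(\vec 0)$.
\end{itemize}
The two copies have disjoint sets of fresh internal states. By induction, $G(k,j)$ has norm $D$, exactly $2^k(n+2)-3$ internal states, and $2^k(n+3)-3$ rules. On configurations at the ports, we define $\varphi(\inp(\vec z))\eqdef\vec z$ and $\varphi(\out(\vec z))\eqdef\vec z-\lambda_k\vec e_j$.

\begin{lemma}\label{lem:mult}
The net $G(k,j)$ has the following properties.
\begin{itemize}
\item[$(i)$] For every $\vec z\in\vec F_k$, there is a run from $\inp(\vec z)$ to $\out(\vec z+\lambda_k\vec e_j)$.
\item[$(ii)$] If a run starts at a port with a vector in $\vec F_k$ and ends at a port, then its last vector is in $\vec F_k$, and $\varphi$ takes the same value at both ends.
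\end{itemize}
\end{lemma}
\begin{proof}
Both claims are clear for $k=0$. Let $k\geq1$ and put $\lambda\eqdef\lambda_{k-1}$, so that $\lambda_k=\lambda^2$.

For $(i)$, take the first test and cross the first copy, reaching $q(\vec z+\lambda\vec e_k)$. Then go $\lambda$ times from $q$ to $r$, and back to $q$ through the second copy. Each round adds $\lambda\vec e_j-\vec e_k$. We reach $q(\vec z+\lambda^2\vec e_j)$, where the last test is enabled.

For $(ii)$, let $\pi(\vec z)\eqdef\vec z+\vec z(k)(\lambda\vec e_j-\vec e_k)$. On configurations at the main states, define
\begin{align*}
\psi(\inp(\vec z))=\psi(p(\vec z))&\eqdef\pi(\vec z),\\
\psi(\out(\vec z))=\psi(q(\vec z))&\eqdef\pi(\vec z)-\lambda^2\vec e_j,\\
\psi(r(\vec z))&\eqdef\pi(\vec z)-\lambda^2\vec e_j+\lambda\vec e_j.
\end{align*}
Cut the run at its visits to main states. Each piece is either a step of one of the three displayed rules, or a run of one of the two copies between its ports.

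Consider a piece that starts with a vector in $\vec F_{k-1}$. By the induction hypothesis, it ends with a vector in $\vec F_{k-1}$. Unless its two ends coincide, they form one of the pairs
$$\{\inp(\vec z),p(\vec z)\},\quad\{p(\vec z),q(\vec z+\lambda\vec e_k)\},\quad\{q(\vec z+\vec e_k),r(\vec z)\},$$
$$\{r(\vec z),q(\vec z+\lambda\vec e_j)\},\quad\{q(\vec z),\out(\vec z)\}.$$
Since $\pi$ is linear with $\pi(\vec e_k)=\lambda\vec e_j$ and $\pi(\vec e_j)=\vec e_j$, the map $\psi$ is constant on each pair. So $\psi$ takes the same value at both ends of the whole run.

The only rules that involve a port of $G(k,j)$ are tests of level $k$. Hence the last vector of the run is in $\vec F_k$. Finally, $\pi$ is the identity on $\vec F_k$, so $\psi$ and $\varphi$ agree at both ends.
\end{proof}

\section{Proof of \cref{lem:lower}}
Take two copies of $G(d-1,d)$. Give them input ports $s$ and $t$, and a common output port $m$. The resulting net has norm $D$, exactly $2^d(n+2)-3$ states, and $2^d(n+3)-6$ rules.

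By \cref{lem:mult}$(i)$, both $s(\vec 0)$ and $t(\vec 0)$ are connected to $m(\lambda_{d-1}\vec e_d)$. Every run from $s(\vec 0)$ to $t(\vec 0)$ visits the state $m$, and it stays in the first copy until its first visit. By \cref{lem:mult}$(ii)$, this first visit is at $m(\lambda_{d-1}\vec e_d)$. The run therefore has height at least $\lambda_{d-1}=(nD)^{2^{d-1}}$. This proves \cref{lem:lower}.

\part{Conclusion}\label{part:conclusion}
Nested zero tests do not change the complexity class of reachability in bidirected VASS, and with these tests the worst-case height of a witness has exponent exactly $2^{d-1}$.

Two questions remain. Our lower bound uses $d-1$ levels of tests, and we do not know the optimal exponent when only the first $k$ counters may be tested. Second, inclusion between the reachability sets of two test-free bidirected systems is exponential-space complete~\cite{KM00}. We do not know whether this still holds with nested tests.

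\begin{thebibliography}{99}

\bibitem{AG11}
M.~F. Atig and P.~Ganty.
Approximating Petri net reachability along context-free traces.
In \emph{FSTTCS}, 2011.

\bibitem{BLS26}
C.~Bizi\`ere, J.~Leroux, and G.~Sutre.
Bridging the gap between plain VASS and branching VASS.
arXiv:2609.15869, 2026.

\bibitem{CO21}
W.~Czerwi\'nski and {\L}.~Orlikowski.
Reachability in vector addition systems is Ackermann-complete.
In \emph{FOCS}, 2021.

\bibitem{Dube90}
T.~W. Dub\'e.
The structure of polynomial ideals and Gr\"obner bases.
\emph{SIAM Journal on Computing}, 19(4):750--773, 1990.

\bibitem{GMPSZ22}
M.~Ganardi, R.~Majumdar, A.~Pavlogiannis, L.~Sch\"utze, and G.~Zetzsche.
Reachability in bidirected pushdown VASS.
In \emph{ICALP}, 2022. arXiv:2204.11799.

\bibitem{GMZ22}
M.~Ganardi, R.~Majumdar, and G.~Zetzsche.
The complexity of bidirected reachability in valence systems.
In \emph{LICS}, 2022. arXiv:2110.03654.

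\bibitem{GCL25}
R.~Guttenberg, W.~Czerwi\'nski, and S.~Lasota.
Reachability and related problems in vector addition systems with nested zero tests.
arXiv:2502.07660, 2025.

\bibitem{Hermann26}
G.~Hermann.
Die Frage der endlich vielen Schritte in der Theorie der Polynomideale.
\emph{Mathematische Annalen}, 95:736--788, 1926.

\bibitem{KM00}
U.~Koppenhagen and E.~W. Mayr.
Optimal algorithms for the coverability, the subword, the containment, and the equivalence problems for commutative semigroups.
\emph{Information and Computation}, 158(2):98--124, 2000.

\bibitem{Ler13}
J.~Leroux.
Vector addition system reversible reachability problem.
\emph{Logical Methods in Computer Science}, 9(1), 2013.

\bibitem{Ler19}
J.~Leroux.
Distance between mutually reachable Petri net configurations.
In \emph{FSTTCS}, 2019.

\bibitem{Ler21}
J.~Leroux.
The reachability problem for Petri nets is not primitive recursive.
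In \emph{FOCS}, 2021.

\bibitem{LS19}
J.~Leroux and S.~Schmitz.
Reachability in vector addition systems is primitive-recursive in fixed dimension.
In \emph{LICS}, 2019.

\bibitem{Lipton76}
R.~J. Lipton.
The reachability problem requires exponential space.
Technical report, Yale University, 1976.

\bibitem{MM82}
E.~W. Mayr and A.~R. Meyer.
The complexity of the word problems for commutative semigroups and polynomial ideals.
\emph{Advances in Mathematics}, 46(3):305--329, 1982.

\bibitem{Minsky67}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{OZ26}
{\L}.~Orlikowski and G.~Zetzsche.
Regular separability for bidirected VASS.
arXiv:2611.03313, 2026.

\bibitem{Post47}
E.~L. Post.
Recursive unsolvability of a problem of Thue.
\emph{Journal of Symbolic Logic}, 12(1):1--11, 1947.

\bibitem{Reingold08}
O.~Reingold.
Undirected connectivity in log-space.
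\emph{Journal of the ACM}, 55(4), 2008.

\bibitem{Reinhardt08}
K.~Reinhardt.
Reachability in Petri nets with inhibitor arcs.
\emph{Electronic Notes in Theoretical Computer Science}, 223:239--264, 2008.

\bibitem{Seiler10}
W.~M. Seiler.
\emph{Involution: The Formal Theory of Differential Equations and its Applications in Computer Algebra}.
Springer, 2010.

\bibitem{Yap91}
C.~K. Yap.
A new lower bound construction for commutative Thue systems with applications.
\emph{Journal of Symbolic Computation}, 12(1):1--27, 1991.

\end{thebibliography}
\end{document}
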